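# Connected Graphs with Forbidden Subgraphs and Arbitrary Excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be a finite family of connected graphs, each containing a cycle. Ravelomanana and Thimonier showed that almost all connected graphs with $n$ vertices and $n+k$ edges are $\xi$-free when $k=o(n^{1/3})$. We find the exact range of $k$ in which this holds, which is $k=o(n)$ if $\xi$ has a unicyclic member. We then count connected $\xi$-free graphs beyond this range. If no member of $\xi$ has a bridge, one asymptotic formula gives their number in terms of the number of all $\xi$-free graphs, for every number of edges from $n-1$ to the extremal number. In particular, forbidding such a family does not change the Erdős–Rényi law of connectedness. A family built from projective planes shows that the hypothesis on bridges cannot be dropped.

## 1. Introduction

All graphs in this paper are simple and labelled. An $(n,m)$ graph has $n$ vertices and $m$ edges, and its *excess* is $k=m-n$. We fix a finite family $\xi$ of connected graphs, each containing a cycle. A graph is *$\xi$-free* if it has no subgraph, induced or not, isomorphic to a member of $\xi$. Let $g(n,m)$ and $c(n,m)$ count all $(n,m)$ graphs and the connected ones. Let $g_\xi(n,m)$ and $c_\xi(n,m)$ be the corresponding numbers of $\xi$-free graphs.

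The two constraints have mostly been studied separately. Following Wright [17], Bender, Canfield and McKay [2] found the asymptotics of $c(n,m)$ for all $m$. Another proof is in [13], and a full expansion for linear excess is in [12]. The number $g_\xi(n,m)$ is known asymptotically in wide ranges for triangles, cliques and some other graphs [1, 8, 11, 15, 16]. Generating functions have also been applied to small subgraphs under degree constraints [4] and to cycles in unicyclic components [10].

Ravelomanana and Thimonier [14] imposed both constraints. They obtained $c_\xi(n,n+k)\sim c(n,n+k)$ for $k=o(n^{1/3})$, carrying out the details for triangles. We know of no later extension of their theorem.

We address two questions:

1. For which $k$ does their conclusion hold, and what replaces it afterwards?
2. When is a random $\xi$-free $(n,m)$ graph connected?

### 1.1 Asymptotic number of connected $\xi$-free graphs

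Put $x=m/n$. For $x>1$, define $y\in(0,1)$ by

$$2xy=\ln\frac{1+y}{1-y},$$

and put $y=0$ for $x\le1$. Our main result (Theorem 12) is

$$c_\xi(n,m)\sim \frac{c(n,m)\,g_\xi(n,m)}{g(n,m)}\,\exp\big(\Lambda(2x)-\Lambda(x+xy)+\Lambda(x-xy)\big). \tag{1}$$

The function $\Lambda$ is defined in Section 2. If no member of $\xi$ has a bridge, then $\Lambda(t)=\sum_{C_\ell\in\xi}t^\ell/(2\ell)$, and we prove (1) in the **whole range** $n-1\le m\le \mathrm{ex}(n,\xi)$. Here $\mathrm{ex}(n,\xi)$ is the largest number of edges in a $\xi$-free graph on $n$ vertices. This case includes every finite family of cycles, cliques $K_p$ with $p\ge3$, and graphs $K_{p,q}$ with $p,q\ge2$.

For arbitrary $\xi$ we prove (1) for $m\le n^{1+\delta}$, where $\delta=\delta(\xi)>0$. In that range the answer is fully explicit. For example,

$$c_{\{C_3\}}(n,m)\sim c(n,m)\exp\big(-x^3(y+y^3/3)\big).$$

For larger $m$ the number $g_\xi(n,m)$ is unknown in general, and (1) converts any asymptotic formula for it into one for connected graphs.

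### 1.2 Connectedness of random $\xi$-free graphs

For families without bridges, (1) shows that a uniform $\xi$-free $(n,m)$ graph is connected with probability $\exp(-ne^{-2m/n})+o(1)$, for all $m\le\mathrm{ex}(n,\xi)$. The proof uses no description of a typical $\xi$-free graph, so it applies even when the order of $\mathrm{ex}(n,\xi)$ is unknown.

For families with bridges this can fail. Theorem 15 gives a finite family for which $g_\xi(n,m)>0=c_\xi(n,m)$ along a sequence with $m\sim n^{3/2}/2$.

### 1.3 Outline of the paper

Section 2 fixes notation. Sections 3, 4 and 5 treat bounded $x$, slowly growing $x$, and $x\ge n^\delta$. Section 6 combines them, and Section 7 contains the counterexample.

We use three known ideas. Section 3 views a connected graph as the giant component of a larger random graph, as in [3]. The constant obtained there is the one suggested by the symmetry rule [7, Section 5.6]. Sections 4 and 5 use switchings, which were applied to forbidden subgraphs in [15, 16]. The counting of added bridges comes from McDiarmid, Steger and Welsh [9].

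## 2. Notations

Let $N=\binom n2$. Write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. Fix $h\ge3$ such that every member of $\xi$ has at most $h$ edges, and hence at most $h$ vertices. Put $\delta=1/(16h^2)$. A cycle is *short* if its length is at most $h$. Throughout, $n$ is large and constants may depend on $\xi$ and $h$.

Let $\Theta$ be the set of lengths of the cycles in the unicyclic members of $\xi$. Root an independent Galton–Watson tree with Poisson($t$) offspring at each vertex of $C_\ell$. Let $\pi_\ell(t)$ be the probability that the resulting graph contains a member of $\xi$, and set

$$\Lambda(t)=\sum_{\ell\in\Theta}\pi_\ell(t)\frac{t^\ell}{2\ell}.$$

Then $\Lambda(0)=0$, and $\Lambda$ is strictly increasing if $\Theta\neq\emptyset$. Only the first $h$ generations matter, so the monotone coupling of the trees gives

$$0\le\Lambda(t)-\Lambda(t')\le O\big((1+t)^{2h}\big)(t-t')\qquad(0\le t'\le t). \tag{2}$$

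We use two results on $c(n,m)$. For fixed $k\ge-1$, we have $c(n,n+k)\sim\rho_k n^{n+(3k-1)/2}$ with $\rho_k>0$ [17]. If $m\le N$ and $m-n\to\infty$, then [2]

$$c(n,m)\sim g(n,m)\,e^{n\varphi(x)+a(x)}, \tag{3}$$

where

$$e^{\varphi(x)}=\frac{2e^{-x}y^{1-x}}{\sqrt{1-y^2}},\qquad a(x)=x(x+1)(1-y)+\ln(1-x+xy)-\tfrac12\ln(1-x+xy^2).$$

Here $\varphi'(x)=-\ln y$, and $a$ extends continuously to $[1,\infty)$. As $x\to\infty$, each of $1-y$, $\varphi(x)$ and $a(x)$ is $O(e^{-x})$.

## 3. Connected graphs of at most linear excess

### 3.1 Adding and moving edges

**Lemma 1.** *Let $n-1\le m\le n^{3/2}$. Let $G$ be uniform among all $(n,m)$ graphs, or among the connected ones. For every set $F$ of pairs of vertices,*

$$\mathbb P(F\subseteq E(G))\le(10x/n)^{|F|}.$$

**Proof.** Only the connected case needs proof. Fix $e\in F$, and let $\mathcal A$ be the set of connected $(n,m)$ graphs containing $F-e$.

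If $e$ is an edge of $G\in\mathcal A$ but not a bridge, replace it by any of the $N-m$ non-edges. Each member of $\mathcal A$ is obtained at most $m$ times.

If $e$ is a bridge, write $e=uv$, where the side of $v$ has at least $n/2$ vertices. Replace $e$ by $uw$, for any $w$ on that side. The edge $uw$ begins every path from $u$ to $v$, so each member of $\mathcal A$ is obtained at most twice.

Thus the proportion of $\mathcal A$ containing $e$ is at most $m/(N-m)+4/n\le10x/n$. Induct on $|F|$. ∎

In particular, if $m=O(n)$, then for every fixed graph $F$,

$$\mathbb E(\text{number of copies of }F)=O(n^{v(F)-e(F)}). \tag{4}$$

For the rest of this section, $m/n$ tends to a limit $x\in[1,\infty)$, and $y=y(x)$.

**Lemma 2.** *If $m\ge n$, then $n\,c(n,m-1)/c(n,m)\to2xy$.*

**Proof.** Pass to a subsequence on which $m-n$ is constant or tends to infinity. In the first case $c(n,m-1)/c(n,m)=O(n^{-3/2})$ and $y=0$. In the second, use (3), the identity $\varphi'=-\ln y$, and $g(n,m-1)/g(n,m)\sim2x/n$. ∎

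### 3.2 Cycles that carry a forbidden subgraph

A cycle is *bad* if it is the cycle of a copy of a unicyclic member of $\xi$. A path is *closable* if its ends are non-adjacent and joining them turns it into a bad cycle. Let $\Phi(G)=\sum_P1/v(P)$, summed over the closable paths.

**Lemma 3.** *Let $x>1$, and let $G$ be a uniform connected $(n,m)$ graph. Then*

$$\frac{\Phi(G)}n\to\frac{\Lambda(x+xy)-\Lambda(x-xy)}{2xy}$$

*in probability and with all moments. For a uniform $(n,m)$ graph and $x\ge1$, the same holds with limit $\Lambda(2x)/(2x)$.*

**Proof.** By (4), $\mathbb E\Phi^j=O(n^j)$ for every $j$, so convergence in probability suffices.

Let $\Phi_D$ be the contribution of paths with no vertex of degree above $D$ within distance $h$. Then $D(\Phi-\Phi_D)$ is at most a constant times the number of subtrees with at most $2h+1$ vertices. Hence

$$\mathbb E(\Phi-\Phi_D)=O(n/D)$$

in all models used below. Changing one edge changes $\Phi_D$ by $O_D(1)$.

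Consider the binomial random graph $G(\nu,p)$, with $\nu$ of order $n$ and $\nu p\to t$. The usual branching process approximation around a path gives $\mathbb E\Phi=(\Lambda(t)+o(1))/p$. Apply Azuma's inequality for a fixed number of edges, and Chernoff's bound to that number. For fixed $D$ and $\eta>0$ this gives

$$\mathbb P(|\Phi_D-\mathbb E\Phi_D|>\eta n)\le e^{-\Omega(n)}. \tag{5}$$

The same argument applies to a uniform $(n,m)$ graph, with $p\sim2x/n$. Letting $D\to\infty$ proves the second assertion.

For the first, take $p=2xy/n$ and $\nu=\lfloor n(1+y)/(2y)\rfloor$. Let $Z$ count the components of $G(\nu,p)$ that are $(n,m)$ graphs. Since $1-n/\nu\to e^{-2xy}$, formula (3) gives

$$\mathbb EZ=\binom\nu n c(n,m)\,p^m(1-p)^{N-m+n(\nu-n)}
=\Big(\frac{1+y}{2y}\,(ey)^xe^{-xy}e^{\varphi(x)}\Big)^ne^{o(n)}=e^{o(n)}.$$

Let $G^*$ be the disjoint union of $G$ and an independent $G'\sim G(\nu-n,p)$, relabelled at random. Its law has density $Z/\mathbb EZ\le e^{o(n)}$ with respect to $G(\nu,p)$. So (5), centred at the mean for $G(\nu,p)$, also holds for $G^*$.

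Now $\Phi_D(G)=\Phi_D(G^*)-\Phi_D(G')$, while $\nu p\to x+xy$ and $(\nu-n)p\to x-xy$. Let $D\to\infty$. ∎

**Proposition 4.** *If $m\ge n-1$ and $m/n\to x\in[1,\infty)$, then*

$$\frac{c_\xi(n,m)}{c(n,m)}\to e^{-\Lambda(x+xy)+\Lambda(x-xy)},\qquad \frac{g_\xi(n,m)}{g(n,m)}\to e^{-\Lambda(2x)}.$$

**Proof.** Consider connected graphs first. Trees are $\xi$-free, so assume $m\ge n$. Deleting an edge of a cycle preserves connectedness and leaves a path. By (4), the expected number of short cycles is therefore $O(n)\,c(n,m-1)/c(n,m)$. If $x=1$, this tends to $0$ by Lemma 2, as required.

Let $x>1$, and let $X$ count bad cycles. By (4), a member of $\xi$ that is not unicyclic appears with probability $O(1/n)$. It remains to find the limit of $\mathbb P(X=0)$.

Fix $j$. By (4), tuples of $j$ distinct short cycles, two of which are within distance $2h$, contribute $O(1/n)$ to the factorial moment $\mathbb E(X)_j$. From any other tuple of bad cycles, delete one edge of each cycle. This gives a connected $(n,m-j)$ graph with $j$ closable paths at mutual distances above $2h$. The operation is a bijection, and a cycle of length $\ell$ offers $\ell$ choices of edge.

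The expected number of $j$-tuples of paths with at most $h$ vertices that violate the distance condition is $O(n^{j-1})$. Lemmas 2 and 3 now give

$$\mathbb E(X)_j=\frac{c(n,m-j)}{c(n,m)}\big(\mathbb E_{n,m-j}\Phi^j+O(n^{j-1})\big)+o(1)\to\big(\Lambda(x+xy)-\Lambda(x-xy)\big)^j.$$

So $X$ is asymptotically Poisson, which proves the first limit. The same moment computation, with $n\,g(n,m-1)/g(n,m)\to2x$, proves the second for every $x\ge1$. ∎

## 4. Connected graphs of slowly growing average degree

In this section $x=m/n\to\infty$ and $x\le n^\delta$. Set

$$T=\lceil n^{1/(4h)}\rceil,\qquad \varepsilon=x^{-h-1},\qquad p=2x/n.$$

Then $x^{h+1}\le T^{1/3}$ and $T^{h+2}=o(\sqrt n)$.

Let $\mathcal U$ be either the class of all graphs on $[n]$ or the class of connected ones. Among its members with $m'$ edges, let $U(m')$ count all of them, $U_\xi(m')$ the $\xi$-free ones, and $U_0(m')$ those with no short cycle. We always assume $m-T\le m'\le m$.

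### 4.1 Typical graphs

A *cluster* is a connected union of short cycles of $K_n$ having at most $2T$ edges.

**Lemma 5.** *Let $0\le z=O(p)$. The sum of $z^{e(F)}$ over clusters that are not cycles is $o(1)$. The sum over all unions $F$ of short cycles with $e(F)\le2T$ is at most $e^{O(x^h)}$.*

**Proof.** A cluster is built from a short cycle by adding ears. An ear is a path of length at most $h$, with old and possibly equal ends and new inner vertices. The first cycle has total weight $O(x^h)$, and each ear has total weight $O(T^2x^h/n)$. Summing the geometric series gives $O(T^2x^{2h}/n)=o(1)$.

The second sum is at most the product of $1+z^{e(F)}$ over all clusters. ∎

Call a graph *typical* if:

- (a) its maximum degree is at most $T$;
- (b) the union of its short cycles has at most $T$ edges;
- (c) more than $h|S|$ edges leave every vertex set $S$ with $\varepsilon n\le|S|\le2n/3$.

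**Lemma 6.** *Of the graphs counted by $U_0(m')$, or by $U_\xi(m')$, at most a proportion $e^{-T/3}$ are not typical. Every typical graph $G$ has a vertex set $W$ with $|W|<\varepsilon n$ such that $G-W$ is 2-edge-connected and has minimum degree above $h$.*

**Proof.** First take a uniform member of $\mathcal U$ with $m'$ edges. By Lemma 1, (a) fails with probability at most $n(10ex/T)^T$.

If (b) fails, the graph contains a union $F$ of short cycles with $T<e(F)\le2T$. By Lemmas 1 and 5, this has probability at most

$$e^{-T}\sum_F(5ep)^{e(F)}\le e^{-T+O(x^h)}.$$

In a uniform $(n,m')$ graph, the number of edges leaving a set $S$ as in (c) is hypergeometric with mean at least $x|S|/2$. By Chernoff's bound, (c) fails with probability at most

$$\sum_{i\ge\varepsilon n}(e/\varepsilon)^ie^{-xi/8}\le e^{-\varepsilon n}.$$

By (3), conditioning on connectedness multiplies this by at most $e^{o(\varepsilon n)}$. In either class, the total probability of failure is at most $e^{-T/2}$.

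By Markov's inequality, at least half of the graphs counted by $U(m')$ satisfy (a) and have at most $t=O(x^h)$ short cycles. In such a graph, repeatedly delete an edge of a short cycle and join two vertices at distance at least $h$. Such vertices exist because degrees stay below $2T$. After at most $t$ steps we reach a member of $\mathcal U$ without short cycles. Each result comes from at most $n^{4t}$ graphs. Hence

$$U_\xi(m')\ge U_0(m')\ge e^{-o(T)}U(m'),$$

which proves the first assertion.

For the second, repeatedly delete a nonempty set $Q$ of at most half the remaining vertices that sends at most $h|Q|$ edges to the other remaining vertices. At every stage, at most $h|W|$ edges leave the set $W$ of deleted vertices. One step cannot take $|W|$ from below $\varepsilon n$ to above $2n/3$. By (c), the process stops with $|W|<\varepsilon n$, and then $G-W$ has the stated properties. ∎

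**Lemma 7.** *There are $p_\pm=p(1+O(\varepsilon))$ such that*

$$p_-^t\le U_0(m-t)/U_0(m)\le p_+^t\qquad(0\le t\le T).$$

**Proof.** For $m-T<m'\le m$, count pairs $(G,e)$ such that $G$ is counted by $U_0(m')$ and $G-e\in\mathcal U$.

A typical graph has at most $|W|<\varepsilon n$ bridges, so the count is $U_0(m')\,m'(1-O(\varepsilon))$. A typical graph has $O(nT^h)$ pairs at distance less than $h$, so the count is also $U_0(m'-1)\,N(1-O(\varepsilon))$. Finally, $m'/N=p(1+O(\varepsilon))$. ∎

### 4.2 Inserting and removing the short cycles

**Proposition 8.** *If $x\to\infty$ and $x\le n^\delta$, then*

$$\frac{c_\xi(n,m)}{c(n,m)}\sim\frac{g_\xi(n,m)}{g(n,m)}\sim\exp\Big(-\sum_{\ell\in\Theta}\frac{(2x)^\ell}{2\ell}\Big).$$

**Proof.** Let $I=\{3,\dots,h\}\setminus\Theta$ and $\sigma=\sum_{\ell\in I}(2x)^\ell/(2\ell)$. We prove

$$U_\xi(m)\sim e^\sigma U_0(m). \tag{6}$$

The proof also applies to the empty family with the same $h$. Dividing the two estimates gives the proposition.

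*Lower bound.* Choose integers $0\le j_\ell\le T/h^2$ for $\ell\in I$, and put $t=\sum\ell j_\ell\le T$. Take a typical graph counted by $U_0(m-t)$. On $t$ vertices at mutual distances above $h$, add disjoint cycles, $j_\ell$ of them of length $\ell$. Since $T^{h+2}=o(n)$, the number of ways is, uniformly,

$$(1-o(1))\prod_{\ell\in I}\frac{1}{j_\ell!}\Big(\frac{n^\ell}{2\ell}\Big)^{j_\ell}.$$

The added cycles are the only short cycles, so all the resulting graphs are distinct. They are $\xi$-free, since a connected subgraph on at most $h$ vertices meets at most one added cycle. By Lemma 7,

$$\frac{U_\xi(m)}{U_0(m)}\ge(1-o(1))\prod_{\ell\in I}\ \sum_{j\le T/h^2}\frac1{j!}\Big(\frac{(np_-)^\ell}{2\ell}\Big)^j\sim e^\sigma,$$

because $\varepsilon x^h\to0$ and $x^h=o(T)$.

*Upper bound.* Let $G$ be a typical graph counted by $U_\xi(m)$, and let $F$ be the union of its short cycles. Some component of $G-E(F)$ has more than $n/2$ vertices. Otherwise a union of components would have between $n/3$ and $2n/3$ vertices, contradicting (b) and (c).

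If $\mathcal U$ is the class of all graphs, put $M=\emptyset$ and $G'=G-E(F)$. In the connected case, form $M$ by choosing one vertex of $F$ in each other component. Obtain $G'$ from $G-E(F)$ by joining each vertex of $M$ to any vertex of the large component.

There are at least $(n/2)^{|M|}$ choices of $G'$, and each is counted by $U_0(m-e(F)+|M|)$. The triple $(G',F,M)$ determines $G$: the edge added at $w\in M$ is the only bridge at $w$ separating it from more than half the vertices. So it suffices to count triples with weight $(2/n)^{|M|}$. As $|M|\le v(F)\le e(F)\le T$, Lemma 7 gives

$$U_0(m-e(F)+|M|)\,(2/n)^{|M|}\le U_0(m)\,p_+^{e(F)}. \tag{7}$$

By Lemmas 5 and 6, triples in which $G'$ is not typical contribute at most

$$e^{-T/3}U_0(m)\sum_F(2p_+)^{e(F)}=o(U_0(m)).$$

Suppose that $G'$ is typical, and take its set $W$ from Lemma 6. The graph $G'-W$ lies on the large side of every added bridge. Hence $M\subseteq W$, and $G'-W$ is a subgraph of $G$. Moreover, every cycle of $F$ with length in $\Theta$ meets $W$. Otherwise the minimum degree of $G'-W$ would let us extend the cycle greedily to a member of $\xi$ in $G$.

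The number of pairs $(F,M)$ satisfying these restrictions, for given $e(F)$ and $|M|$, depends only on $|W|$ and is nondecreasing in $|W|$. We may therefore replace $W$ by a fixed set $W_0$ of size $\lceil\varepsilon n\rceil$. By (7), the remaining triples contribute at most

$$U_0(m)\exp\Big(\sum_K p_+^{e(K)}\,2^{|V(K)\cap W_0|}\Big).$$

Here $K$ runs over all clusters except the cycles that avoid $W_0$ and have length in $\Theta$. In the exponent, cycles avoiding $W_0$ contribute at most $\sigma+O(\varepsilon x^h)$. Cycles meeting $W_0$ contribute $O(\varepsilon x^h)$, and the other clusters contribute $o(1)$ by Lemma 5. This proves (6). ∎

## 5. Connectedness up to the extremal number

In this section **no member of $\xi$ has a bridge**, and $n^{1+\delta}\le m\le\mathrm{ex}(n,\xi)$. Let $\mathcal G$ be the set of $\xi$-free $(n,m)$ graphs. Put $\gamma=\delta/4$ and $s=\lceil2/\delta\rceil$.

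A non-edge $f$ of a $\xi$-free graph $G$ is *open* if $G+f$ is $\xi$-free. Let $A(G)$ be the number of open pairs. Let $L(G)$ be the maximum of the number of bridges and the number of vertices of degree at most $s$.

We have no estimate for the typical value of $A(G)$. Instead we bound $L(G)$ in terms of $A(G)$, and then choose a switching according to the size of $A(G)$.

### 5.1 Open pairs, bridges and small degrees

**Lemma 9.** *Let $G\in\mathcal G$. At least half of the $t$-element sets $R\subseteq E(G)$ satisfy*

$$A(G-R)\le A(G)+htn^2/m.$$

**Proof.** A pair that is not open is either an edge, or completes a member of $\xi$ together with fewer than $h$ edges of $G$. In both cases it can become open only if $R$ meets a fixed set of at most $h$ edges. For random $R$, the expected number of newly open pairs is thus at most $Nht/m$. Apply Markov's inequality. ∎

**Lemma 10.** *All but a proportion $O(n^{-2})$ of the graphs in $\mathcal G$ satisfy*

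$$L(G)\le n^\gamma\big(1+A(G)/m\big). \tag{8}$$

**Proof.** For an integer $\ell\in[n^\gamma,n]$, let $\mathcal B_\ell$ consist of the graphs with $L(G)\ge\ell$ and $A(G)\le\ell mn^{-\gamma}$. A graph violating (8) belongs to $\mathcal B_{L(G)}$. So it is enough to prove $|\mathcal B_\ell|\le n^{-\ell}|\mathcal G|$.

Put $K=\lceil(2s+3)/\gamma\rceil$, $K'=K+s$ and $t=K\ell$. Note that $t=o(m)$. For each $G\in\mathcal B_\ell$, fix a set $D_0$ of at most $s\ell$ edges whose removal leaves at least $\ell$ components. Fix also a set $Y$ of $\ell$ vertices in different components of $G-D_0$. We switch as follows.

1. Delete a set $R$ of $t$ edges such that $A(G-R)\le2\ell mn^{-\gamma}$.
2. Delete $D=D_0\setminus R$.
3. On $Y$, insert a graph $J$ with $t+|D|$ edges and no short cycle.

Every cycle using an edge of $J$ lies inside $J$, and so is not short. Every edge of a member of $\xi$ lies on a short cycle. The result therefore belongs to $\mathcal G$.

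Since $htn^2/m=hK\ell m/x^2\le\ell mn^{-\gamma}$, Lemma 9 gives at least $\frac12\binom mt\ge\frac12(m/2)^t/t!$ choices of $R$.

To count choices of $J$, add its $t'=t+|D|\le K'\ell$ edges one at a time. Always join two vertices of current degree at most $4K'$ at distance at least $h$. At least $\ell/2$ vertices have such a degree, and all degrees stay bounded. Each step therefore has at least $\ell^2/10$ choices. The number of graphs $J$ is at least

$$(\ell^2/10)^{t'}/t'!\ge\big(\ell/(10K')\big)^t.$$

To reverse the switching, choose $Y$ in at most $n^\ell$ ways. Then $J$ is the graph induced on $Y$. Choose $D$ in at most $n^{2s\ell}$ ways, which recovers $G-R$. Finally, $R$ consists of $t$ open pairs of $G-R$, and has at most $(2\ell mn^{-\gamma})^t/t!$ choices. Hence

$$\frac{|\mathcal B_\ell|}{|\mathcal G|}\le2n^{(2s+1)\ell}\big(40K'n^{-\gamma}\big)^{K\ell}\le n^{-\ell}.\qquad∎$$

As $m+A(G)\le N$, it follows that

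$$\text{the average number of bridges over }\mathcal G\text{ is at most }n^{1+\gamma}/x. \tag{9}$$

### 5.2 Three switchings

**Proposition 11.** *Under the hypotheses of this section, $c_\xi(n,m)=(1-O(n^{-\gamma}))\,g_\xi(n,m)$, uniformly in $m$.*

**Proof.** By Lemma 10, we need only count disconnected graphs $G\in\mathcal G$ satisfying (8). Let $r\ge1$ be the number of vertices outside a largest component.

*Case 1: $A(G)\le n^\gamma rm$.* Consider the graphs with $\rho\le r<2\rho$, where $\rho$ is a power of $2$. By Lemma 9, at least $m/2$ edges $e$ satisfy $A(G-e)\le3n^\gamma\rho m$. At least $\rho n/2$ pairs $f$ join different components of $G$.

The graph $G-e+f$ lies in $\mathcal G$, because $f$ is a bridge of it. To reverse the switching we choose a bridge, and then one of at most $3n^\gamma\rho m$ open pairs. By (9), the graphs considered form a proportion at most

$$\frac{(n^{1+\gamma}/x)\cdot3n^\gamma\rho m}{\rho nm/4}\le12n^{-2\gamma}$$

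of $\mathcal G$. There are $O(\ln n)$ values of $\rho$.

In the other two cases $A(G)>n^\gamma rm$. Then $r<n/2$, and at least $A(G)-rn\ge A(G)/2$ open pairs lie inside the largest component.

*Case 2: $A(G)>n^\gamma rm$ and $G$ has no isolated vertex.* Delete an edge outside the largest component, and add an open pair inside it. There are at least $(r/2)(A(G)/2)\ge n^\gamma r^2m/4$ choices.

The vertex set of the largest component is unchanged. So $r$ is preserved, and there are at most $mr^2/2$ ways to reverse the switching. These graphs form a proportion at most $2n^{-\gamma}$ of $\mathcal G$.

*Case 3: $A(G)>n^\gamma rm$ and $G$ has an isolated vertex.* Let $u$ be the first isolated vertex. We map $G$ to a random member of $\mathcal G$, and bound the total probability received by any one graph.

Choose a uniform open pair $f$ inside the largest component. Independently, choose a vertex $v$ of degree at least $x$, with probability proportional to its degree. Then choose a uniform sequence $w_1,\dots,w_s$ of distinct neighbours of $v$ in $G$. The vertices of degree at least $x$ have total degree at least $m$. So, for $1\le j\le s$, any given value of $(v,w_1,\dots,w_j)$ has probability at most

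$$m^{-1}(2/x)^{j-1}. \tag{10}$$

Obtain $G_j$ from $G+f$ by replacing $vw_1,\dots,vw_j$ with $uw_1,\dots,uw_j$. The graph $G_1$ is $\xi$-free, since $u$ is a leaf in it.

Suppose that all of $G_1,\dots,G_s$ are $\xi$-free. Then output $G_s-f$. The output, together with $u$ and $v$, determines $G$ and the set $\{w_1,\dots,w_s\}$. By (10), a given graph receives in this way a total probability at most

$$n^2s!\,m^{-1}(2/x)^{s-1}=O(nx^{-s})=O(1/n).$$

Otherwise, let $j\ge2$ be the first index for which $G_j$ is not $\xi$-free, and output

$$G'=G_j-uw_j=G_{j-1}-vw_j\in\mathcal G.$$

Let $L'$ be the number of vertices of degree at most $s$ in $G'$. Only $v$ and $w_j$ can have smaller degree than in $G$. So (8) gives

$$L'\le L(G)+2\le3L(G)\le6n^\gamma A(G)/m.$$

Thus each value of $f$ has probability at most $12n^\gamma/(mL')$.

Given $G'$, there are at most $L'$ choices of $u$, at most $s!$ orderings of its neighbours, and at most $n$ choices of $w_j$. These determine $G_j$. Now **every forbidden subgraph of $G_j$ contains $v$**. Otherwise, replacing $u$ by $v$ would give a forbidden subgraph of $G+f$. So there are at most $h$ choices of $v$, and then at most $m+1$ choices of $f$. By (10), the total probability received by $G'$ in this way is at most

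$$L'\,s!\,n\,h\,(m+1)\cdot\frac{12n^\gamma}{mL'}\cdot\frac2{mx}=O(n^\gamma/x^2).$$

Each graph of Case 3 sends out total probability $1$. These graphs therefore form a proportion $O(1/n+n^\gamma/x^2)=O(n^{-\gamma})$ of $\mathcal G$. ∎

## 6. Asymptotic results

**Theorem 12.** *Let $\xi$ be a finite family of connected graphs, each containing a cycle. Formula (1) holds uniformly for $n-1\le m\le n^{1+\delta}$. If no member of $\xi$ has a bridge, it holds uniformly for $n-1\le m\le\mathrm{ex}(n,\xi)$.*

**Proof.** By passing to subsequences, it suffices to treat three cases.

If $x$ has a finite limit, apply Proposition 4.

If $x\to\infty$, then (2) and $1-y=O(e^{-x})$ show that the exponential factor in (1) tends to $1$. When $x\le n^\delta$, apply Proposition 8. When $x\ge n^\delta$, Proposition 11 gives $c_\xi\sim g_\xi$, and (3) gives $c\sim g$. ∎

We can now give the exact range of the theorem of [14]. Define

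$$d(\xi)=\min_{H\in\xi}\ \max_{\emptyset\ne F\subseteq H}\frac{e(F)}{v(F)}.$$

Then $d(\xi)\ge1$, with equality exactly when $\Theta\ne\emptyset$. The classical subgraph threshold theorem [7, Section 3.1] says that $g_\xi(n,m)\sim g(n,m)$ if and only if $m=o(n^{2-1/d(\xi)})$.

**Corollary 13.** *Let $\xi$ be any nonempty finite family of connected graphs, each containing a cycle, and let $-1\le k\le N-n$. Almost all connected $(n,n+k)$ graphs are $\xi$-free if and only if*

$$k=o\big(n^{2-1/d(\xi)}\big).$$

**Proof.** If $x\to\infty$, then $c_\xi/c=g_\xi/g+o(1)$. This follows from Proposition 8 when $x\le n^\delta$, and from $c\sim g$ otherwise. The classical theorem then applies.

If $x$ has a finite limit, Proposition 4 shows that $c_\xi/c\to1$ exactly when $\Theta=\emptyset$ or that limit is $1$. The general case follows by passing to subsequences. ∎

**Corollary 14.** *Suppose that no member of $\xi$ has a bridge. Uniformly for $0\le m\le\mathrm{ex}(n,\xi)$, a uniform $\xi$-free $(n,m)$ graph is connected with probability*

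$$\exp\big(-ne^{-2m/n}\big)+o(1).$$

**Proof.** This is the value of $c(n,m)/g(n,m)$ found by Erdős and Rényi [5]. For bounded $x$ it tends to $0$, and the exponential factor in (1) is bounded. For $x\to\infty$ that factor tends to $1$. The case $m<n-1$ is trivial. ∎

## 7. Forbidden subgraphs with bridges

**Theorem 15.** *There is a finite family $\xi$ of connected graphs, each containing a cycle, such that $g_\xi(n,m)>0$ and $c_\xi(n,m)=0$ along a sequence with $m\sim n^{3/2}/2$. In particular, (1) fails for this family.*

We use Füredi's theorem [6]: if $q$ is a power of $2$, then

$$\mathrm{ex}(q^2+q+1,C_4)=\tfrac12q(q+1)^2.$$

This value is attained by the polarity graph $\Pi_q$. Its vertices are the points of the projective plane over $\mathbb F_q$, and distinct orthogonal points are adjacent.

**Proof.** A *representation* of a graph consists of injections $\phi$ and $\psi$, from its vertices to the points and to the lines of the projective plane over $\overline{\mathbb F}_2$, such that $\phi(u)\in\psi(v)$ whenever $u$ and $v$ are adjacent. Each $\Pi_q$ has a representation. So does every tree, since $\Pi_q$ has minimum degree $q$. The cycle $C_4$ has none.

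Fix a large integer $r\ge200$. Let $\xi$ consist of the connected graphs on $r+1$ vertices with no representation. Each of them contains a cycle. For a large power $q$ of $2$, put

$$n=q^2+q+1+r,\qquad m=\tfrac12q(q+1)^2+\tbinom r2.$$

The disjoint union of $\Pi_q$ and $K_r$ is a $\xi$-free $(n,m)$ graph.

Suppose that $G$ is a connected $\xi$-free $(n,m)$ graph. Then every connected subgraph with at most $r+1$ vertices has a representation. In particular, $G$ is $C_4$-free. We regard each vertex both as a *point* and as a *line*, whose points are its neighbours. Until the last paragraph, implicit constants may depend on $r$.

*Step 1: counting.* Let $\mu(v)$ be the number of other vertices having no common neighbour with $v$. Counting paths of length two gives

$$\sum_v\deg v\,(\deg v-1)+\sum_v\mu(v)=n(n-1).$$

Consequently,

$$\sum_v(\deg v-q-1)^2+\sum_v\mu(v)=nr+(2q+1)\big((q+1)n-2m\big)\le4rq^2. \tag{11}$$

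So all degrees are $O(q)$. Only $O(q^2)$ pairs of points are not joined by a line, and only $O(q^2)$ pairs of lines do not meet. At most $400r$ lines have fewer than $0.9q$ points.

Call a point *poor* if $\mu>q/100$. There are at most $400rq$ poor points. Fewer than $2000r$ lines contain at least $0.4q$ poor points, since $2000r$ such lines would cover at least $800rq-O(1)$ of them. Let $X$ be the set of lines with fewer than $q/2$ points that are not poor. Then $|X|\le2400r$.

Call a point *regular* if it lies on two lines outside $X$. We will show that there are at most $q^2+q+1$ regular points.

Call a point an *anchor* if its degree is at most $q+1$ and $\mu\le\sqrt q$. The quantity $q+2-\deg v$ has mean at least $1$ and, by (11), mean square $O(1)$. By Cauchy–Schwarz it is positive for $\Omega(q^2)$ vertices. Only $O(q^{3/2})$ vertices have $\mu>\sqrt q$, so there are $\Omega(q^2)$ anchors.

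*Step 2: forced incidences.* Say that a point $Q$ is *tied* to a line $\beta$ if some connected subgraph on at most $42$ vertices contains both and has $\phi(Q)\in\psi(\beta)$ in all its representations. Call this subgraph a *witness*. Every point is tied to the lines through it. Moreover,

$$\text{two distinct points cannot be tied to the same two distinct lines,} \tag{12}$$

because the union of the four witnesses has a representation.

Suppose $Q$ is tied to distinct lines $\beta,\beta'$ by witnesses with at most $14$ vertices. A *quadrangle* consists of points $A\ne C$ on $\beta$ and $B\ne D$ on $\beta'$, all different from $Q$. Call it *complete* if $G$ contains:

- the lines $AB$, $CD$, $AD$ and $BC$;
- the points $P=AB\cap CD$ and $R=AD\cap BC$;
- the line $PR$.

In any representation of the configuration and its witnesses, $A,B,C,D$ are in general position. So those of the seven points that exist are distinct, and likewise for the seven lines. In characteristic $2$, the three diagonal points of a quadrangle are collinear. A complete quadrangle therefore ties $Q$ to $PR$. If $Q$ lies on $\beta$ and $\beta'$, the new witness has at most $14$ vertices.

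*Step 3: a regular point is tied to $\Omega(q)$ lines.* Let $Q$ lie on distinct lines $\beta,\beta'\notin X$. There are $\Omega(q^4)$ quadrangles without poor points. Each of $AB,CD,AD,BC$ is missing in at most a proportion $1/40$ of them. So $\Omega(q^4)$ quadrangles have all four lines.

Each of the pairs $(AB,CD)$ and $(AD,BC)$ determines the quadrangle. Thus $P$ or $R$ is missing only $O(q^2)$ times. Given $P$ and $R$, the choice of $A\in\beta$ determines the quadrangle. Hence $PR$ is missing only $O(q^3)$ times, and any given line occurs as $PR$ only $O(q^3)$ times.

So $Q$ is tied to $\Omega(q)$ lines by witnesses with at most $14$ vertices. After discarding at most $400r$ of them, we may assume that each has at least $0.9q$ points.

*Step 4: a regular point $Q$ is tied to a line through each anchor $P$.* Suppose not. Choose distinct lines $\beta,\beta'$ from Step 3. Neither contains $P$, and each meets at least $0.9q-\sqrt q$ of the at most $q+1$ lines through $P$. So at least $q/2$ lines through $P$ meet both.

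Choose two of them, $\alpha\ne\alpha'$, and set

$$A=\alpha\cap\beta,\quad B=\alpha\cap\beta',\quad C=\alpha'\cap\beta,\quad D=\alpha'\cap\beta'.$$

This is a quadrangle, since no line through $P$ contains $Q$. There are $\Omega(q^4)$ choices of $(\alpha,\alpha',\beta,\beta')$.

By (12), each of the pairs $(A,D)$ and $(B,C)$ determines the choice. So $AD$ or $BC$ is missing only $O(q^2)$ times. The lines $AD$ and $BC$, together with the point $A\in AD$, also determine the choice. So $R$ is missing only $O(q^3)$ times, and any given point occurs as $R$ only $O(q^3)$ times. Since $\mu(P)\le\sqrt q$, the line $PR$ is missing only $O(q^{7/2})$ times.

Some quadrangle is therefore complete. It ties $Q$ to a line through $P$, a contradiction.

*Step 5: conclusion.* Choose anchors $P_1,P_2$ joined by a line $\lambda$, and an anchor $P_3$ not on $\lambda$. Each regular point $Q$ is tied to a line $\alpha_i$ through $P_i$, for $i=1,2,3$.

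If $\alpha_1,\alpha_2\ne\lambda$, then $(\alpha_1,\alpha_2)$ determines $Q$ by (12), and there are at most $q^2$ such pairs. Otherwise $(\lambda,\alpha_3)$ determines $Q$, and there are at most $q+1$ such pairs. Hence there are at most $q^2+q+1$ regular points. By Füredi's theorem they span at most $\frac12q(q+1)^2$ edges.

Every other vertex has at most one neighbour outside $X$. Its degree is thus less than $q/2$, so it belongs to $X$. The number of edges meeting these vertices is at most

$$|X|+\mathrm{ex}(|X|,C_4)=O(r^{3/2}),$$

with an absolute constant. For large $r$ this is less than $\binom r2$, contradicting the value of $m$. ∎
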